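\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\pta}{\Phi_{\tan}}
\newcommand{\pcu}{\Phi_{\operatorname{cur}}}
\newcommand{\ptak}{\Phi_{\tan}^{\operatorname{KL}}}
\newcommand{\pcuk}{\Phi_{\operatorname{cur}}^{\operatorname{KL}}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}

\begin{document}
\parskip=4pt \baselineskip=14pt

\title[Tangent weights and curve weights]{Tangent weights and curve
  weights\\ of Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


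\begin{abstract}
  Graham and Kreiman showed that each tangent weight of a Schubert
  variety in $G/P$ at a $T$-fixed point is a nonnegative rational
  combination of weights of $T$-invariant curves, and that integer
  coefficients suffice when $G$ is simply laced. We prove both
  statements by a single induction on dimension, using only the Bruhat
  decomposition. The proof is valid in any characteristic, and for
  $G/B$ it gives integer coefficients in every type. We also give a
  short proof of the corresponding theorem for Kazhdan-Lusztig
  varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

Consider a $T$-fixed point $x$ on a Schubert variety $X\subseteq G/P$.
Two sets of roots are attached to this point: the set $\pta$ of weights
of the Zariski tangent space $T_xX$, and the subset $\pcu$ coming from
the $T$-invariant curves of $X$ which pass through $x$.

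By work of Carrell and Peterson \cite{Car}, the set $\pcu$ can be read
off from the Bruhat order. The set $\pta$ was computed by Lakshmibai and
Seshadri \cite{LaSe} in type $A$, where it equals $\pcu$, and by
Lakshmibai in the other classical types, where it can be larger (see
\cite[Chapter 5]{BiLa}). In \cite[Theorem 1.1]{GrKr}, Graham and Kreiman
found a relation between the two sets which is valid in all types. Our
aim is to give a simpler proof of their theorem:

\begin{theorem}[Graham-Kreiman]\label{t.main}
  We have $\pta\subseteq\Cone_{\Q}\pcu$. If $G$ is simply laced, then
  $\pta\subseteq\Cone_{\Z}\pcu$.
\end{theorem}

Here $\Cone_AS$ consists of the sums $\sum a_i\beta_i$ with
$\beta_i\in S$ and $a_i\in A_{\geq0}$, including the empty sum.

The proof in \cite{GrKr} passes to a Kazhdan-Lusztig variety and bounds
its tangent weights in terms of Demazure products, by means of a
character formula obtained from equivariant $K$-theory and subword
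complexes in \cite{GrKr2}. Demazure products are then compared with
ordinary products through several notions of indecomposability of roots.
None of these tools is needed below, and our proof of Theorem
\ref{t.main} does not use the classification of $T$-invariant curves
either.

The simplification comes from proving more. Let $M$ be the set of
characters $\mu$ of $T$ such that some nonzero regular function $f$ on
the standard affine neighborhood of $x$ in $X$ satisfies
$f(tp)=\mu(t)f(p)$. This set contains $\pta$, and it is better suited to
induction.

\begin{theorem}\label{t.monoid}
  We have $M\subseteq\Cone_{\Q}\pcu$. If $G$ is simply laced, or if $P$
  is a Borel subgroup, then $M=\Cone_{\Z}\pcu$.
\end{theorem}

In particular, for Schubert varieties in $G/B$ the integral form of
Theorem \ref{t.main} is true in all types. For other $G/P$ it can fail
in type $B_2$.

Graham and Kreiman deduce Theorem \ref{t.main} from a sharper statement
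about the tangent weights $\ptak$ and curve weights $\pcuk$ of the
Kazhdan-Lusztig variety \cite[Theorem 9.2(i)]{GrKr}. Our argument
bypasses that statement, but it too has a short proof, which we include.

\begin{theorem}[Graham-Kreiman]\label{t.kl}
  We have $\ptak\subseteq\Cone_{\Q}\pcuk$. If $G$ is simply laced, then
  $\ptak\subseteq\Cone_{\Z}\pcuk$.
\end{theorem}

Several earlier arguments are related to ours. The rational statements
are implicit in work of Carrell and Kuttler on tangent cones. They note
in \cite[proof of Theorem 3.1]{CaKu} that the functions on the affine
neighborhood of $x$ are integral over the ring generated by the
coordinates of the invariant curves. This places some positive multiple
of each tangent weight in $\Cone_{\Z}\pcu$, but it does not yield the
integral statements. Induction along minimal parabolic subgroups is a
classical method (see Demazure \cite{Dem}). The closest use of it that
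we know is due to Besson, Jeralds, and Kiers \cite[Section 4]{BJK}, who
combine it with reflection symmetry and convexity to find the weight
polytope of a Demazure module. In type $A$, the weight cones of Schubert
and Kazhdan-Lusztig varieties are studied by Lee-Masuda \cite{LeMa} and
by Donten-Bury, Escobar, and Portakal \cite{DEP}.

\subsection{Outline of the proof of Theorem \ref{t.main}}

If $X$ is not a point, then it is swept out from a smaller Schubert
variety $X'$ by a simple root subgroup $U_\alpha$, and it is stable
under the reflection $s_\alpha$. Let $\mu\in M$. Using the reflection,
we arrange that $U_\alpha$ preserves the affine neighborhood of $x$.
Expanding a function along the orbits of $U_\alpha$ then shows that
$\nu=\mu-n\alpha$ is the character of a function on $X'$ for some
$n\geq0$. By induction, $\nu$ is in the cone generated by $\pcu$. There
are two cases.
\begin{enumerate}
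\item[(a)] If $s_\alpha$ moves $x$, then $\alpha$ is a curve weight, so
  $\mu=\nu+n\alpha$ is in the cone.
\item[(b)] If $s_\alpha$ fixes $x$, then $s_\alpha\nu$ is also in the
  cone, and we can arrange that $\mu$ lies between $\nu$ and
  $s_\alpha\nu$. Over $\Q$ this is enough. Over $\Z$, we reflect the
  summands of $\nu$ one at a time. In simply laced types each step is
  $0$ or $\pm\alpha$, so we cannot jump over $\mu$.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{s.schubert} fixes notation and recalls standard facts.
Theorems \ref{t.main} and \ref{t.monoid} are proved in Section
\ref{s.proof}. The last two sections are complements: Section \ref{s.kl}
proves Theorem \ref{t.kl}, and Section \ref{s.example} illustrates the
role of the simply laced hypothesis.

\section{Schubert varieties and their affine charts}\label{s.schubert}

This section collects the consequences of the Bruhat decomposition that
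we will use. A reference for the underlying structure theory is
\cite[Chapter 8]{Spr}.

\subsection{Preliminaries and notation}

Let $G$ be a connected semisimple group over an algebraically closed
field $k$ of any characteristic. Fix a maximal torus, a Borel subgroup,
and a parabolic subgroup $T\subseteq B\subseteq P$, with opposite
subgroups $B^-\subseteq P^-$. Let $W$ be the Weyl group and
$\Phi=\Phi^+\sqcup\Phi^-$ the root system, where $\Phi^+$ is the set of
roots of $B$. Write $W_P$ and $\Phi_L$ for the Weyl group and the roots
of $L=P\cap P^-$, and $\Phi_P^-$ for the roots of the unipotent radical
of $P^-$. For each $x\in W$,
\begin{equation}\label{e.three}
  \Phi=x\Phi_P^-\ \sqcup\ x\Phi_L\ \sqcup\ (-x\Phi_P^-).
\end{equation}
The root subgroup $U_\alpha$ is parametrized by
$u_\alpha\colon k\to U_\alpha$, with
$tu_\alpha(c)t^{-1}=u_\alpha(\alpha(t)c)$ for $t\in T$. Elements of $W$
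act on $G/P$ through representatives in $N_G(T)$.

The $T$-fixed points of $G/P$ are the points $xP$, and the Schubert
varieties are the reduced, irreducible varieties
$X^w=\overline{B^-wP}\subseteq G/P$. We allow $x$ and $w$ to be
arbitrary elements of $W$. For a Schubert variety $X$ containing $xP$,
let $\pta(X,x)$ be the set of weights of $T_{xP}X$. Let $\pcu(X,x)$ be
the set of weights of the subspace spanned by the tangent spaces at $xP$
of the closed irreducible $T$-stable curves of $X$ through $xP$. Both
sets can only grow when $X$ is enlarged.

\subsection{Affine charts}

Let $\Omega_x=xP^-P/P$, an open neighborhood of $xP$ in $G/P$. It has
the following properties.
\begin{enumerate}
\item[(C1)] For a fixed ordering of $x\Phi_P^-$, the map
  $(z_\beta)\mapsto\prod_{\beta\in x\Phi_P^-}u_\beta(z_\beta)\,xP$
  identifies $\Omega_x$ with an affine space. The origin is $xP$, the
  $\beta$-axis is $U_\beta xP$, and $z_\beta(tp)=\beta(t)z_\beta(p)$.
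\item[(C2)] Every nonempty closed $T$-stable subset of $\Omega_x$
  contains $xP$. Indeed, $x\Phi_P^-$ lies in an open half-space, so a
  one-parameter subgroup of $T$ contracts $\Omega_x$ to the origin.
\item[(C3)] If $\alpha\in x\Phi_P^-\cup x\Phi_L$, then $U_\alpha$
  preserves $\Omega_x$, since $U_\alpha\subseteq xP^-x^{-1}$. If
  $\alpha\in x\Phi_L$, then $s_\alpha xP=xP$.
\end{enumerate}

\subsection{Sweeping out a Schubert variety}

\begin{lemma}\label{l.sweep}
  Let $X$ be a Schubert variety.
  \begin{enumerate}
  \item[(i)] Suppose that $X=X^w$ and $s_\alpha w>w$, with $\alpha$
    simple, and set $X'=X^{s_\alpha w}$. Then $X$ is stable under
    $s_\alpha$ and $U_\alpha$, and $X=\overline{U_\alpha X'}$.
  \item[(ii)] If $X$ is not a point, then $w$ and $\alpha$ as in (i) can
    be chosen with $X'\subsetneq X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The minimal parabolic subgroup $H=B^-\cup B^-s_\alpha B^-$
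  contains $B^-U_\alpha$ and $U_\alpha B^-$ as dense subsets. Since
  $w^{-1}\alpha>0$, the group $U_\alpha$ fixes $wP$. Hence
  \[
    X=\overline{B^-U_\alpha wP}=\overline{HwP}
     =\overline{Hs_\alpha wP}=\overline{U_\alpha B^-s_\alpha wP}.
  \]
  Thus $X$ is $H$-stable and equals $\overline{U_\alpha X'}$.

  \noindent (ii) Write $X=X^w$ with $w$ of maximal length in $wW_P$.
  Since $X$ is not a point, $w$ is not the longest element of $W$, so
  $s_\alpha w>w$ for some simple root $\alpha$. Then
  $s_\alpha w\notin wW_P$. The $B^-$-orbits of $wP$ and $s_\alpha wP$
  are therefore distinct, and so are their closures.
\end{proof}

\section{Weights of functions and $T$-invariant curves}\label{s.proof}

In this section we prove Theorems \ref{t.main} and \ref{t.monoid}. Let
$X$ be a Schubert variety containing $xP$.

\begin{definition}
  A function $f$ on a $T$-variety has \textbf{degree} $\mu$, where $\mu$
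  is a character of $T$, if $f(tp)=\mu(t)f(p)$ for all $t$ and $p$. We
  write $M(X,x)$ for the set of degrees of nonzero regular functions on
  $X\cap\Omega_x$.
\end{definition}

If $\gamma\in\pta(X,x)$, then the differential of the coordinate
$z_\gamma$ is nonzero on $T_{xP}X$, so $z_\gamma$ is a nonzero function
on $X\cap\Omega_x$. Thus
\begin{equation}\label{e.chain}
  \pcu(X,x)\subseteq\pta(X,x)\subseteq M(X,x).
\end{equation}

\begin{proposition}\label{p.main}
  Let $A=\Q$, or let $A=\Z$ and assume that $\Phi$ is simply laced or
  $P=B$. Then $M(X,x)\subseteq\Cone_A\pcu(X,x)$.
\end{proposition}

\begin{proof}
  We use induction on $\dim X$, treating all fixed points at once. If
  $X$ is a point, then $M(X,x)=\{0\}$. Otherwise, choose $\alpha$ and
  $X'\subsetneq X$ as in Lemma \ref{l.sweep}, and put $s=s_\alpha$.

  Let $\mu\in M(X,x)$. Since $sX=X$, we have $M(X,sx)=sM(X,x)$ and
  $\pcu(X,sx)=s\pcu(X,x)$, so we are free to replace $(x,\mu)$ by
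  $(sx,s\mu)$. By \eqref{e.three}, we may therefore assume that one of
  the following holds:
  \begin{enumerate}
  \item[(a)] $\alpha\in x\Phi_P^-$;
  \item[(b)] $\alpha\in x\Phi_L$ and $\IP{\mu}{\alpha^\vee}\leq0$.
  \end{enumerate}
  Set $C=\Cone_A\pcu(X,x)$. We must show that $\mu\in C$.

  In both cases $U_\alpha$ preserves $\Omega_x$, by (C3). Hence
  $U_\alpha(X'\cap\Omega_x)=(U_\alpha X')\cap\Omega_x$ is dense in
  $X\cap\Omega_x$. In particular $X'\cap\Omega_x$ is nonempty, so
  $xP\in X'$ by (C2). Let $f$ be a nonzero regular function of degree
  $\mu$ on $X\cap\Omega_x$, and expand
  \[
    f(u_\alpha(c)p)=\sum_{n\geq0}c^nf_n(p)
    \qquad(c\in k,\ p\in X'\cap\Omega_x),
  \]
  a finite sum in which each $f_n$ is regular on $X'\cap\Omega_x$. By
  density, $f_n\neq0$ for some $n$. The identity
  $u_\alpha(c)t=tu_\alpha(\alpha(t)^{-1}c)$ shows that $f_n$ has degree
  $\nu=\mu-n\alpha$. By induction,
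  \[
    \nu\in\Cone_A\pcu(X',x)\subseteq C.
  \]

  \noindent\emph{Case (a).} The axis $U_\alpha xP$ lies in $X$, and its
  closure is a $T$-invariant curve of weight $\alpha$. Thus
  $\alpha\in\pcu(X,x)$, and $\mu=\nu+n\alpha\in C$. If $P=B$, then
  $\Phi_L$ is empty and this is the only case.

  \noindent\emph{Case (b).} Here $s$ fixes $xP$, so it permutes
  $\pcu(X,x)$. Hence $C$ contains both
  \[
    \nu=\mu-n\alpha\quad\text{and}\quad s\nu=\mu+m\alpha,
    \qquad\text{where } m=n-\IP{\mu}{\alpha^\vee}\geq0.
  \]
  If $A=\Q$, then $\mu\in C$ by convexity. Suppose that $A=\Z$ and
  $\Phi$ is simply laced. Write $\nu=\beta_1+\cdots+\beta_r$ with
  $\beta_i\in\pcu(X,x)$, repetitions allowed, and set
  \[
    \nu_j=s\beta_1+\cdots+s\beta_j+\beta_{j+1}+\cdots+\beta_r\in C
    \qquad(0\leq j\leq r).
  \]
  Since $\beta_j\in x\Phi_P^-$ and $\pm\alpha\in x\Phi_L$, we have
  $\beta_j\neq\pm\alpha$. Therefore
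  $\nu_j-\nu_{j-1}=-\IP{\beta_j}{\alpha^\vee}\alpha$ is $0$ or
  $\pm\alpha$. A sequence which goes from $\nu_0=\mu-n\alpha$ to
  $\nu_r=\mu+m\alpha$ by such steps passes through $\mu$. Hence
  $\mu\in C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.monoid}]
  Theorem \ref{t.main} follows from \eqref{e.chain} and Proposition
  \ref{p.main}. For Theorem \ref{t.monoid}, it remains to see that
  $\Cone_{\Z}\pcu(X,x)\subseteq M(X,x)$. This follows from
  \eqref{e.chain}, because a product of nonzero functions on the
  irreducible variety $X\cap\Omega_x$ is nonzero.
\end{proof}

\section{Kazhdan-Lusztig varieties}\label{s.kl}

We now prove Theorem \ref{t.kl}. This section is independent of Section
\ref{s.proof}.

\subsection{Basic properties}

Let $w\leq x$ be of minimal length in their cosets modulo $W_P$. The
Kazhdan-Lusztig variety is $Y_x^w=X^w\cap BxP/P$, and $\ptak(w,x)$ and
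$\pcuk(w,x)$ denote its tangent and curve weights at $xP$. Under the
projection $G/B\to G/P$, the cell $BxB/B$ maps isomorphically to
$BxP/P$, and the preimage of $X^w$ is $\overline{B^-wB}$. The
$T$-variety $Y_x^w$ is thus unchanged if $P$ is replaced by $B$, and we
assume that $P=B$ for the rest of the section.

The cell $BxB/B$ is the coordinate subspace of $\Omega_x$ with weights
$I(x^{-1})=x\Phi^-\cap\Phi^+$. Since $X^w$ is $B^-$-stable,
$X^w\cap\Omega_x$ is $T$-equivariantly the product of $Y_x^w$ and an
affine space with weights $x\Phi^-\cap\Phi^-$ \cite[Lemma A.4]{KaLu}.
Hence
\begin{equation}\label{e.kltan}
  \ptak(w,x)=\pta(X^w,x)\cap\Phi^+.
\end{equation}
The $T$-invariant curves of the cell are its coordinate axes, and by
\cite{Car},
\begin{equation}\label{e.klcur}
  \pcuk(w,x)=\{\beta\in I(x^{-1})\mid s_\beta x\geq w\}.
\end{equation}
We also use two properties of the Bruhat order (see \cite[Propositions
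4.4.6 and 2.2.7]{BjBr}). Let $y\in W$.
\begin{enumerate}
\item[(B1)] For $\beta\in\Phi^+$, we have $s_\beta y<y$ if and only if
  $y^{-1}\beta<0$.
\item[(B2)] If $s$ is a simple reflection and $y\geq\min(w,sw)$, then
  $\max(y,sy)\geq w$.
\end{enumerate}

\subsection{Rational and integral cones}

\begin{proof}[Proof of Theorem \ref{t.kl} over $\Q$]
  Let $S\subseteq I(x^{-1})$ consist of the $\beta$ for which $z_\beta$
  is not identically zero on $Y_x^w$. As in \eqref{e.chain},
  $\ptak(w,x)\subseteq S$. The cone $\Cone_{\Q}S$ contains no line, so
  it is generated by the elements of $S$ on its edges. Let $\beta$ be
  one of these. No two elements of $S$ are proportional, so some
  one-parameter subgroup $\lambda$ of $T$ pairs to zero with $\beta$ and
  positively with the rest of $S$. Choose $p\in Y_x^w$ with
  $z_\beta(p)\neq0$. Then $\lim_{c\to0}\lambda(c)p$ is a nonzero point
  of the $\beta$-axis lying in $Y_x^w$. Hence the whole axis lies in
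  $Y_x^w$, and $\beta\in\pcuk(w,x)$.
\end{proof}

The decomposition $\beta=\alpha+\delta$ in the next proof is a special
case of the iso-decompositions of \cite[Sections 4 and 5]{GrKr}. We
verify it directly.

\begin{proof}[Proof of Theorem \ref{t.kl} over $\Z$]
  Assume that $\Phi$ is simply laced. We use induction on $\ell(x)$, for
  all $w\leq x$. If $x=1$ there are no tangent weights. Otherwise,
  choose a simple reflection $s=s_\alpha$ with $sx<x$, and set
  $v=\min(w,sw)$. By Lemma \ref{l.sweep}(i), $X^v$ is $s$-stable and
  contains $X^w$. In particular $v\leq sx$.

  Let $\gamma\in\ptak(w,x)$. If $\gamma=\alpha$, then
  $\gamma\in\pcuk(w,x)$ by the rational case, since a simple root is not
  a nonnegative combination of other positive roots. If
  $\gamma\neq\alpha$, then $s\gamma$ is positive, so
  $s\gamma\in\ptak(v,sx)$ by \eqref{e.kltan}. By induction, $s\gamma$ is
  a sum of elements of $\pcuk(v,sx)$. It therefore suffices to show that
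  $\beta\in\Cone_{\Z}\pcuk(w,x)$ whenever $s\beta\in\pcuk(v,sx)$.

  By \eqref{e.klcur}, such a root $\beta$ lies in
  $I(x^{-1})\setminus\{\alpha\}$, and $y=ss_\beta x$ satisfies
  $y\geq v$. If $s_\beta x\geq w$, then $\beta\in\pcuk(w,x)$. If not,
  then (B2) gives $y\geq w$ and $y>s_\beta x$. By (B1),
  \[
    x^{-1}s_\beta\alpha
    =x^{-1}\alpha-\IP{\alpha}{\beta^\vee}x^{-1}\beta>0.
  \]
  Both $x^{-1}\alpha$ and $x^{-1}\beta$ are negative, so
  $\IP{\alpha}{\beta^\vee}$ is positive and hence equals $1$. Thus
  $\delta=\beta-\alpha=s\beta=-s_\beta\alpha$ belongs to $I(x^{-1})$.
  Since $s_\delta=ss_\beta s=s_\beta ss_\beta$, we have
  \begin{align*}
    y&=s_\delta(sx), & (sx)^{-1}\delta&=x^{-1}\beta<0,\\
    y&=s_\beta(s_\delta x), & (s_\delta x)^{-1}\beta&=x^{-1}\alpha<0.
  \end{align*}
  By (B1), both $sx$ and $s_\delta x$ exceed $y$, and $y\geq w$. Hence
  $\alpha$ and $\delta$ lie in $\pcuk(w,x)$, and their sum is $\beta$.
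\end{proof}

\section{An example}\label{s.example}

A familiar singularity of type $B_2$ (compare \cite{CaKu} and
\cite[Section 11.1]{GrKr}) shows that the integral statements need their
hypotheses. Suppose that $\operatorname{char}k\neq2$. Let $G=SO_5$ act
on a space with basis $e_1,e_2,e_0,e_{-2},e_{-1}$ of weights
$\epsilon_1,\epsilon_2,0,-\epsilon_2,-\epsilon_1$, with $B$ upper
triangular. Let $G/P\subseteq\PP^4$ be the quadric
$q_1q_{-1}+q_2q_{-2}+q_0^2=0$. Its hyperplane section $X=\{q_1=0\}$ is
irreducible and $B^-$-stable, so it is a Schubert variety.

At $xP=[e_{-1}]$, the chart $q_{-1}=1$ has coordinates $q_2,q_0,q_{-2}$
of degrees $\epsilon_1+\epsilon_2$, $\epsilon_1$,
$\epsilon_1-\epsilon_2$. In this chart $X$ is the cone
$q_2q_{-2}+q_0^2=0$, which is also the Kazhdan-Lusztig variety at $xP$.
Thus
\[
  \pta=\{\epsilon_1-\epsilon_2,\ \epsilon_1,\ \epsilon_1+\epsilon_2\},
  \qquad
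  \pcu=\{\epsilon_1-\epsilon_2,\ \epsilon_1+\epsilon_2\},
\]
and $\epsilon_1\notin\Cone_{\Z}\pcu$. In the proof of Proposition
\ref{p.main} this is case (b), with $\alpha=\epsilon_2$,
$\mu=\epsilon_1$, and $\nu=\epsilon_1-\epsilon_2$. The single step from
$\nu$ to $s\nu$ is $2\alpha$, and it jumps over $\mu$. For the preimage
of $X$ in $G/B$, the fiber over $xP$ supplies one more curve weight,
$\epsilon_2$ or $-\epsilon_2$. Then $\epsilon_1$ is a sum of two curve
weights, in agreement with Theorem \ref{t.monoid}.

\end{document}
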